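\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inte}{int}

\title{Realizing isomorphisms by borromean surgeries\\ in regular covers of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moussard, refining a theorem of Matveev, showed that every isomorphism between the first homology groups of closed 3-manifolds that preserves the linking pairing is induced by borromean surgeries. We extend this to compact 3-manifolds with a regular cover with group $G$, using only surgeries that lift to the cover. We define a homological invariant $\mu$ that generalizes the linking pairing. For every $G$, its fibres are the orbits of a group of hermitian forms over $\Z[G]$. This group vanishes for torsion-free Farrell--Jones groups of cohomological dimension at most three, so for these groups every isomorphism preserving $\mu$ is realized. For closed manifolds, $\mu$ is never complete when $G$ has torsion. When $G$ is finite cyclic, $\rho$-invariants and Reidemeister torsions complete it.
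\end{abstract}

\section{Introduction}

Unless otherwise stated, manifolds are smooth, compact and oriented, diffeomorphisms preserve orientation, and homology has integer coefficients. We write $M_\Gamma$ for the result of borromean surgery on a Y-link $\Gamma\subset M$.

\subsection{Known results}

Matveev \cite{Mat} proved that two closed connected 3-manifolds are related by borromean surgeries if and only if they have isomorphic first homology groups and linking pairings. Moussard \cite[Theorem 2.2]{Mo1} proved that every such isomorphism is induced by a Y-link. The corresponding statement for spin manifolds is in Massuyeau \cite[Theorem 3.1]{Mas}, and complex spin structures are treated in \cite{DM}. A version of Matveev's theorem for manifolds with boundary, due to Habiro, is stated in \cite[Theorem 2.2]{CH}. None of these results involves a cover.

For surgeries required to lift to a given cover, the strongest results we know concern two special cases.
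\begin{itemize}
\item \emph{The infinite cyclic cover of a knot exterior in a homology sphere.} Garoufalidis and Rozansky \cite{GR}, using Naik--Stanford \cite{NS}, showed that the Blanchfield form is a complete invariant. Moussard \cite{Mo2} realized its isometries up to deck transformations, and proved a rational analogue.
\item \emph{$\Z[\pi_1N]$-homology equivalences $M\to N$ of closed 3-manifolds.} Garoufalidis and Levine \cite{GL} defined an obstruction in a semigroup of hermitian matrices over $\Z[\pi_1N]$. They related its vanishing to surgery on algebraically split links and on Y-links.
\end{itemize}
We treat arbitrary regular covers, with no condition on their homology or on the boundary.

\subsection{Marked manifolds}

Fix a group extension
\[1\to A\to\Pi\to G\to1\qquad\text{with $A$ abelian,}\]
and put $\Lambda=\Z[G]$. Fix also a closed surface $S$, possibly empty or disconnected, and a map $S\to B\Pi$. For a space $Z$ with a map to $B\Pi$, let $\wh Z$ be the pullback of the $G$-cover $BA\to B\Pi$. A subset of $Z$ is \emph{null} if this cover is trivial over it.

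A \emph{marked manifold} is a connected 3-manifold $M$ with $\partial M=S$, together with a map $f\colon M\to B\Pi$ extending the given map on $S$, such that $\wh M$ is connected and $H_1(\wh M)\to A$ is an isomorphism. An isomorphism of marked manifolds is a diffeomorphism that is the identity on $S$ and respects the markings up to homotopy rel $S$.

Every epimorphism $\pi_1M\to G$, with kernel $K$, gives a tautological marking with
\[\Pi=\Pi_M:=\pi_1M/[K,K],\qquad A=H_1(\wh M).\]
For $G=1$ the group $\Pi_M$ is $H_1(M)$. A Y-link is null exactly when its leaves lie in $K$.

Surgery on a null Y-link $\Gamma$ produces a marked manifold $M_\Gamma$, with the marking unchanged away from $\Gamma$ (Lemma \ref{LP}). Equivalently, it induces an isomorphism $\xi_\Gamma\colon\Pi_M\to\Pi_{M_\Gamma}$ that sends each loop disjoint from $\Gamma$ to itself. Write $M\sim M'$ if $M'$ is isomorphic to some such $M_\Gamma$, and let $\Y$ be the set of equivalence classes.

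This formulation contains the realization problem. Let $M,M'$ be closed and let $\xi\colon\Pi_M\to\Pi_{M'}$ be an isomorphism over $G$. Mark $M'$ tautologically and mark $M$ by $\xi$. Then $M\sim M'$ says exactly that
\[\xi=h_*\circ\xi_\Gamma\quad\text{for a null Y-link $\Gamma$ and a diffeomorphism }h\colon M_\Gamma\to M'.\]
(Inner automorphisms are absorbed in $h$ by dragging the base point.)

Let $\T\subset H_3(\Pi)$ be generated by the classes of all maps $T^3\to BA\to B\Pi$. The group $H_3(\Pi)$ injects into the relative group $H_3(B\Pi,S)$ of the map $S\to B\Pi$. Define
\[\mu(M)=f_*[M]\ \in\ H_3(B\Pi,S)/\T .\]

\subsection{New results}

Give $\Lambda$ the involution $\bar g=g^{-1}$ and the augmentation $\varepsilon$. Following \cite{GL}, call a hermitian matrix $B=B^*$ over $\Lambda$ \emph{almost even} if each diagonal entry has the form $n+a+\bar a$ with $n\in\Z$ and $a\in\Lambda$. This property is invariant under congruence. Call a matrix \emph{elementary} if it is a product of matrices $\one\pm ge_{ij}$ $(i\ne j)$ and of diagonal matrices with entries in $\pm G$.

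Let $\W(G)$ be the monoid, under block sum, of invertible almost even hermitian matrices modulo the moves
\[B\leftrightarrow B\oplus(\pm1),\qquad B\leftrightarrow PBP^*\quad(P\text{ elementary}).\]
It is the semigroup denoted $B(G)$ in \cite{GL}.

\begin{thm}\label{A}
For every $G$, the monoid $\W(G)$ is an abelian group and acts on $\Y$. The invariant $\mu$ is well defined on $\Y$. Two classes have the same $\mu$ if and only if they lie in the same orbit.
\end{thm}

Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$. Consider the following hypothesis.
\begin{itemize}
\item[(H)] $\Wh(G)=0$, the assembly map $H_4(BG;\LL)\to L_4^s(\Lambda)$ is onto, and $H_{4k}(G;\Z)=H_{4k+2}(G;\Z/2)=0$ for all $k\geq1$.
\end{itemize}
It holds for every torsion-free group of cohomological dimension at most $3$ that satisfies the Farrell--Jones conjectures. Examples are free groups, $\Z^2$, $\Z^3$, all torsion-free fundamental groups of compact oriented 3-manifolds, and all hyperbolic or CAT(0) groups of cohomological dimension at most $3$; see \cite{BFL,Lu}.

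\begin{thm}\label{B}
If $G$ satisfies {\rm(H)}, then $\W(G)=0$, and so
\[M\sim M'\iff\mu(M)=\mu(M').\]
In particular, for closed manifolds, an isomorphism $\Pi_M\to\Pi_{M'}$ over $G$ is induced by a null Y-link if and only if it preserves $\mu$.
\end{thm}

For $G$ finite, $M$ closed and $\alpha$ a unitary representation of $G$, let $\rho_\alpha(M)$ be the Atiyah--Patodi--Singer invariant. Let $\tau_\alpha(M)$ be the absolute value of the Reidemeister torsion, with homology bases supplied by the marking as in Section \ref{finite}.

\begin{thm}\label{C}
Suppose that $S=\emptyset$.
\begin{enumerate}
\item If $G$ is finite cyclic, then $M\sim M'$ if and only if $\mu(M)=\mu(M')$ and, for all characters $\alpha$, $\rho_\alpha(M)=\rho_\alpha(M')$ and $\tau_\alpha(M)=\tau_\alpha(M')$.
\item If $G$ is finite, then $\mu$ and all the $\rho_\alpha,\tau_\alpha$ determine a class in $\Y$ up to finitely many possibilities. Their number is bounded in terms of $G$ alone.
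\item If $G$ is not torsion-free, every nonempty fibre of $\mu$ on $\Y$ is infinite.
\end{enumerate}
\end{thm}

Moussard's theorem is the case $G=1$, $S=\emptyset$ of Theorem \ref{B}; we check this in Section \ref{cases}. Here are three other cases.

\begin{cor}\label{D}
\begin{enumerate}
\item Let $M,M'$ be closed, with epimorphisms to $\Z$ whose Alexander modules have no $\Z$-torsion. Let $\sigma_M=\sum a_i\wedge b_i\in\bigwedge^2_\Z H_1(\wh M)$, where $(a_i,b_i)$ is a symplectic basis of a lifted surface dual to the epimorphism. A module isomorphism $H_1(\wh M)\to H_1(\wh{M'})$ is induced by a null Y-link if and only if it takes $\sigma_M$ to $\sigma_{M'}$.
\item Consider two ordered oriented links with $n\le3$ components in integral homology spheres. Identify the boundaries of their exteriors by meridians and longitudes. Mark the first exterior tautologically, with $G=\Z^n$. The links are related by borromean surgeries with leaves null-homologous in the exterior if and only if the second exterior has a marking with the same $\mu$.
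\item Let $M\to N$ be a degree-one $\Z[\pi_1N]$-homology equivalence of connected 3-manifolds that is a diffeomorphism on the boundary. If $\pi_1N$ is torsion-free, then $M$ is obtained from $N$ by surgery on a Y-link with null-homotopic leaves. For closed $N$ with torsion-free fundamental group, the obstruction of \cite{GL} vanishes identically.
\end{enumerate}
\end{cor}

We do not determine the stabilizers in Theorem \ref{A} for all groups, for instance for $\Z^n$ with $n\geq4$.

The use of bordism and of the fundamental class in group homology follows Cochran--Gerges--Orr \cite{CGO}. The use of equivariant linking matrices follows \cite{GL}. The main geometric step, Proposition \ref{key}, is an equivariant counterpart of the theorem of Murakami--Nakanishi \cite{MN} used in \cite{Mo1}.

\section{Null surgeries}

A \emph{homology handlebody} is a 3-manifold $E$ with the homology of a handlebody. Its boundary is connected and $H_1(\partial E)\to H_1(E)$ is onto. The kernel is the \emph{Lagrangian} of $E$. We use two known facts.
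\begin{itemize}
\item[(Y1)] Surgery on a Y-graph replaces its regular neighbourhood $N$ by a genus three handlebody $N'$ with the same boundary and Lagrangian. The union $N'\cup-N$ is a 3-torus, and the leaves form a basis of its first homology. See \cite{Mat} and \cite[\S2.2 and the proof of Lemma 3.2]{Mas}.
\item[(Y2)] If two homology handlebodies $E,E'$ have the same boundary and Lagrangian, then $E'\cong E_\Gamma$ rel boundary for a Y-link $\Gamma\subset E$ \cite[Lemma 4.11]{AL}.
\end{itemize}

\begin{lemma}\label{LP}
Let $E$ be a null homology handlebody in the interior of a marked manifold $(M,f)$. Let $M'$ be obtained by replacing $E$ with a homology handlebody $E'$ that has the same boundary and Lagrangian.
\begin{enumerate}
\item The restriction of $f$ to $M\setminus\inte E$ extends to a map on $M'$ for which $E'$ is null. This extension is unique up to homotopy rel $M\setminus\inte E$, and it is a marking.
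\item With this marking, $M\sim M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f|_E$ to $BA$. The resulting homomorphism $H_1(\partial E)\to A$ kills the Lagrangian, so the lift on $\partial E$ extends over $E'$. Any extension for which $E'$ is null lifts to $BA$, and the lift can be chosen to agree with the given one on the connected surface $\partial E'$. Uniqueness follows from $H^1(E',\partial E';A)=0$.

By Mayer--Vietoris, both $H_1(\wh M)$ and $H_1(\wh{M'})$ are the quotient of the first homology of the cover of $M\setminus\inte E$ by the Lagrangians of the lifts of $E$. That cover is connected. Hence the extension is a marking.

Part (1) and (Y1) define the marking of $M_\Gamma$ for every null Y-link $\Gamma$. For $\Gamma\subset E$ as in (Y2), the submanifold $E_\Gamma$ is null. So (2) follows from the uniqueness in (1).
\end{proof}

The lemma shows that $\sim$ is symmetric. It is transitive because a Y-link in $M_\Gamma$ can be isotoped off the reglued handlebodies.

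\begin{lemma}\label{torus}
Null Y-link surgery changes $f_*[M]$ by an element of $\T$, and every element of $\T$ occurs.
\end{lemma}

\begin{proof}
For one Y-graph, the change is the class of $N'\cup-N=T^3\to BA\to B\Pi$. The map to $BA$ is determined by the classes in $A$ of the three leaves of a lift of the graph. Since $\pi_1\wh M\to A$ is onto, these classes can be prescribed arbitrarily. Negating one of them reverses the sign of the change.
\end{proof}

Thus $\mu$ is well defined on $\Y$.

\section{Links with the same equivariant linking matrix}

A \emph{based link} in a marked manifold $M$ is an oriented framed link $L=L_1\cup\dots\cup L_r$ whose components are null-homotopic in $B\Pi$, with chosen lifts $\wh L_i\subset\wh M$. These lifts are null-homologous, because $H_1(\wh M)=A$. Let $m_i$ and $\ell_i$ be the meridian and the framing longitude of $\wh L_i$. The \emph{linking matrix} of $L$ is the hermitian matrix
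\[B_{ij}=\sum_{g\in G}\lk(\ell_i,g\wh L_j)\,g .\]

Let $X$ be the exterior of $L$. Closed surfaces in $\wh M$ have zero intersection number with each $g\wh L_j$. The sequence of the pair $(\wh M,\wh X)$ therefore gives
\begin{equation}\label{ext}
0\to\bigoplus_i\Lambda m_i\to H_1(\wh X)\to A\to0,\qquad \ell_i=\sum_jB_{ij}m_j,
\end{equation}
where the module on the left is free on the $m_i$.

Since $B\Pi$ is aspherical, the marking extends over the trace $W_L$ of the surgery, uniquely up to homotopy. This gives a map from the surgered manifold $M_L$ to $B\Pi$ that agrees with $f$ on $X$. By \eqref{ext}, $H_1(\wh{M_L})\to A$ is onto with kernel $\Lambda^r/\Lambda^rB$. A hermitian matrix with a one-sided inverse is invertible. Hence $M_L$ is a marked manifold if and only if $B$ is invertible. We then call $L$ \emph{admissible}.

\begin{prop}\label{key}
If $L,L'\subset M$ are admissible links with the same linking matrix, then $M_L\sim M_{L'}$.
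\end{prop}

The proof uses one local move.

\begin{lemma}\label{local}
Let $L$ be admissible, and let $V\subset\inte M$ be a null handlebody that meets $L$ in properly embedded arcs $t_1,\dots,t_k$. Form $L'$ by replacing these with disjoint arcs $t_i'\subset V$ having the same endpoints. Suppose that there are disjoint, connected, oriented, properly embedded surfaces $C_i\subset V\times[0,1]$ with
\[\partial C_i=(t_i\times0)\cup(\partial t_i\times[0,1])\cup(t_i'\times1).\]
Then $L'$ has a framing and lifts, agreeing with those of $L$ outside $V$, for which it is a based link with the same linking matrix as $L$. Moreover $M_L\sim M_{L'}$.
\end{lemma}

\begin{proof}
The framing of $t_i$ trivializes the normal bundle of $C_i$ over the arc $(t_i\times0)\cup(\partial t_i\times[0,1])$. Extend this trivialization over $C_i$, and use it to frame $t_i'$.

The arcs $t_i,t_i'$ are homologous in $V$ rel endpoints, and $f|_V$ lifts to $BA$. So their images in $B\Pi$ are homotopic rel endpoints. Thus $L'$ is a based link, with the stated lifts.

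Let $E,E'$ be the exteriors in $V$ of the two systems of arcs. Let $Z$ be the exterior of the surfaces in $V\times[0,1]$. For each $R\in\{E,E',Z\}$, excision and the Thom isomorphism give an exact sequence
\[0\to\Z^k\to H_1(R)\to H_1(V)\to0,\]
with $\Z^k$ generated by meridians. They also give $H_2(E)=H_2(E')=0$. Hence $E$ and $E'$ are homology handlebodies, and $H_1(E)\to H_1(Z)\leftarrow H_1(E')$ are isomorphisms.

The framings identify $\partial E$ with $\partial E'$. The first homology of this surface is generated by curves in the punctured surface $\partial V\cap E$, and by curves made of a framing push-off of some $t_i$ and an arc in $\partial V\cap E$. The two copies of each generator are homologous in $Z$: use the product structure on $\partial V\times[0,1]$ and the push-offs of the $C_i$. So $E$ and $E'$ have the same Lagrangian.

The exterior $X'$ of $L'$ is obtained from $X$ by replacing $E$ with $E'$. Push $E$ into the interior of $X$ along a collar. The Mayer--Vietoris argument of Lemma \ref{LP} then gives an isomorphism $H_1(\wh X)\cong H_1(\wh{X'})$ preserving the $m_i$ and $\ell_i$. By \eqref{ext}, the linking matrices agree.

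Likewise $M_{L'}$ is obtained from $M_L$ by replacing $E$ with $E'$, and both pieces are null. It remains to compare the two markings on $M_L\setminus\inte E$. This space is built from $X\setminus\inte V$ by attaching the push-offs of the $t_i$ as 1-cells, and then cells of higher dimension. The markings agree on $X\setminus\inte V$. By the second paragraph, they are homotopic rel endpoints on these 1-cells. Since $B\Pi$ is aspherical, they are homotopic rel $X\setminus\inte V$. Lemma \ref{LP} now gives $M_L\sim M_{L'}$.
\end{proof}

Consider a crossing change $p$ in a small ball, between strands through points $x_p\in L_i$ and $y_p\in L_j$. Its \emph{label} is $(i,j,g)$ if it lifts to a crossing change between $\wh L_i$, at the lift of $x_p$, and $g\wh L_j$. Exchanging the two strands gives the label $(j,i,g^{-1})$. If framings and lifts are carried along, the linking matrix changes by
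\begin{equation}\label{cross}
s_p\,(g\,e_{ij}+g^{-1}e_{ji}),
\end{equation}
where $s_p=\pm1$ is the sign of the crossing change.

Given distinct points $x\in L_i$ and $y\in L_j$, we can push a finger from $x$ to a point near $y$. This is an isotopy of $L$, and it creates a site for a crossing change. Any label $(i,j,g)$ can be obtained, because $\wh M$ is connected. Either sign can be obtained, by twisting the finger.

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: making the components null-homotopic.} Choose a base point on $L_i$, and let $K$ be the kernel of $\pi_1M\to G$. The class of $L_i$ is a product of commutators of elements $a_j,b_j\in K$. Let $V$ be a small ball about the base point, together with thin 1-handles that represent the $a_j,b_j$ and miss $L$. Then $V$ is null and meets $L$ in one arc $t$.

Choose an embedded arc $t'\subset V$ that differs from $t$ by the inverse of this product of commutators. The resulting closed curve in $\partial(V\times[0,1])$ is null-homologous there, since $H_1(\partial(V\times[0,1]))\cong H_1(V)$. Push a connected Seifert surface for it into $V\times[0,1]$ and apply Lemma \ref{local}. The new component is null-homotopic in $M$. Repeating this, we may assume that all components of $L$ and $L'$ are null-homotopic.

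\emph{Step 2: pairing crossing changes.} Now $\wh L_i$ and $\wh{L_i'}$ are homotopic in $\wh M$. Project these homotopies to $M$ and make them generic, so that they consist of isotopies and finitely many crossing changes. As usual, the arc guiding each crossing change can be moved off the balls of the earlier ones. So, up to isotopy and ignoring framings, $L'$ with its lifts is obtained from $L$ by crossing changes in disjoint balls.

A change of framing affects only the coefficients of $1$ on the diagonal of the linking matrix. The matrices of $L$ and $L'$ agree. By \eqref{cross}, the signs of the crossing changes with a given label, taken up to exchange of strands, therefore sum to zero, except possibly for the labels $(i,i,1)$. (For a label $(i,i,g)$ with $g$ of order two, each crossing change contributes $2s_pg$, and the conclusion is the same.)

For the labels $(i,i,1)$ we make the sum zero by adding crossing changes at small kinks. These do not alter the unframed isotopy class. We can now group the crossing changes into pairs $p,q$ with equal labels and opposite signs. We perform one pair at a time; this does not affect the labels of the others.

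\emph{Step 3: performing a pair.} Suppose first that $L$ contains disjoint arcs $\gamma$ from $x_p$ to $x_q$ and $\delta$ from $y_p$ to $y_q$. Let $V$ be the union of the two crossing balls and thin tubes about $\gamma$ and $\delta$. It is a solid torus that meets $L$ in two arcs. Since the labels agree, its core lifts to a closed curve, which runs along $\wh L_i$ and returns along $g\wh L_j$. So $V$ is null.

The trace of the two crossing changes consists of two embedded discs in $V\times[0,1]$ that meet in two points of opposite sign. Tube one disc to itself along an arc in the other joining these points. This gives disjoint connected oriented surfaces, so Lemma \ref{local} performs the pair.

If there are no such arcs $\gamma,\delta$, then $i=j$, and the four points occur in the cyclic order $x_p,y_p,x_q,y_q$ for one of the two directions along $L_i$. Push a finger to create a site $u$ with the same label and with sign $-s_p$, so that the cyclic order is
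\[x_p,\ x_u,\ y_p,\ x_q,\ y_u,\ y_q .\]
The arcs $[x_p,x_u]$ and $[y_p,y_u]$ are disjoint, so the first case lets us change $p$ and $u$ together. The arcs $[x_u,x_q]$ and $[y_u,y_q]$ are also disjoint, so we can then change $u$ back together with $q$.

After all pairs are performed, we have an admissible link $L''$ with $M_L\sim M_{L''}$ and with the same matrix as $L$ and $L'$. It is isotopic to $L'$ as an unframed link with lifts. Equality of the matrices forces the framings to agree as well.
\end{proof}

\begin{lemma}\label{realize}
The linking matrix of an admissible link is almost even. Conversely, let $B$ be an invertible almost even hermitian matrix and let $J\subset\inte M$ be an embedded graph. Then $B$ is the matrix of an admissible link whose components are null-homotopic in $M\setminus J$.
\end{lemma}

\begin{proof}
By Step 1, an admissible link has the same matrix as a link obtained by crossing changes from a framed trivial link in a ball. By \eqref{cross}, this matrix is almost even.

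Conversely, an almost even matrix is an integer diagonal matrix plus a sum of terms \eqref{cross}. Start from a framed trivial link in a ball missing $J$, and realize these terms by fingers and crossing changes. This can be done in $M\setminus J$, since its cover is connected.
\end{proof}

\section{Proof of Theorem \ref{A}}

Odd indefinite unimodular forms over $\Z$ are diagonalizable \cite{MH}, and all matrices in $GL_r(\Z)$ are elementary. So every unimodular symmetric integer matrix is zero in $\W(G)$.

\emph{The monoid $\W(G)$ is a group.} Let $B$ represent an element, and put
\[D=\begin{pmatrix}0&\one\\ \one&B\end{pmatrix}.\]
If $(e,e')$ is the standard basis for $B\oplus-B$, then this form has matrix $D$ in the basis $(B^{-1}(e+e'),e)$. So $B\oplus-B=PDP^*$ for some invertible $P$.

Write $B=Y+Y^*+\Delta$, with $\Delta$ an integer diagonal matrix. An elementary congruence replaces the block $B$ of $D$ by $\Delta$, so $[D]=0$. By Whitehead's lemma, $P\oplus P^{-1}$ is elementary. Therefore
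\[[B]+[-B]+[P^{-1}D(P^{-1})^*]=2[D]=0 .\]

\emph{The action.} Put $[B]\cdot[M]=[M_L]$, where $L\subset M$ is any admissible link with matrix $B$. Such a link exists by Lemma \ref{realize}. The class $[M_L]$ does not depend on it, by Proposition \ref{key}.

The equivariant intersection form of $W_L$ descends to
\[H_2(\wh{W_L})/H_2(\wh M)=H_2(\wh{W_L},\wh M)=\Lambda^r,\]
and $B$ is its matrix in the basis given by the handles. Handle slides along suitable bands, changes of orientation and changes of lift realize all elementary congruences. They change neither $W_L$ nor the marked manifold $M_L$. Adding a $\pm1$-framed unknot in a ball realizes $B\mapsto B\oplus(\pm1)$ and does not change $M_L$. So $[M_L]$ depends on $B$ only through $[B]\in\W(G)$.

Given a null Y-link $\Gamma$, choose $L$ with components null-homotopic in the complement of $\Gamma$. Then $L$ has the same matrix in $M_\Gamma$, and $(M_\Gamma)_L=(M_L)_\Gamma\sim M_L$. So $[M_L]$ depends on $M$ only through $[M]\in\Y$.

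Similarly, given $L$, choose $L'$ with matrix $B'$ and with components null-homotopic in the complement of $L$. Then $L'$ has matrix $B'$ in $M_L$, and $L\cup L'$ has matrix $B\oplus B'$ in $M$. Thus we have an action. It preserves $\mu$, because the marking extends over $W_L$.

\emph{Transitivity on the fibres of $\mu$.} Suppose that $\mu(M)=\mu(M')$. By Lemma \ref{torus}, we may assume that $M'\cup_S-M$ represents zero in $H_3(\Pi)$. The oriented bordism group $\Omega_3(B\Pi)$ equals $H_3(\Pi)$. So there is a connected cobordism $W$ from $M$ to $M'$ over $B\Pi$, which is a product along $S$. Give it a handle decomposition relative to $M$ without 0- or 4-handles.

We trade handles as in \cite[Lemma 2.4]{GL}. Since $\pi_1M\to\Pi$ is onto, we can slide the feet of each 1-handle so that it becomes a boundary connected summand $S^1\times D^3$ whose core is null-homotopic in $B\Pi$. Replace this summand by $D^2\times S^2$. The map to $B\Pi$ extends, and the 1-handle becomes a 2-handle. Treat the 3-handles in the same way from the side of $M'$.

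Now $W=W_L$ for a based link $L\subset M$, and $M_L\cong M'$ over $B\Pi$. Since $M'$ is marked, $L$ is admissible. By Lemma \ref{realize} its matrix $B$ defines an element of $\W(G)$, and $[M']=[B]\cdot[M]$. \qed

\section{Proof of Theorem \ref{B}}

Call a hermitian matrix \emph{even} if it has the form $Y+Y^*$.

\begin{lemma}\label{even}
For every $G$, each class in $\W(G)$ has an even representative.
\end{lemma}

\begin{proof}
Let $Q$ be a unimodular symmetric integer matrix of size $r$. A vector $c$ is \emph{characteristic} for $Q$ if $xQx^T\equiv xQc^T\pmod2$ for all $x$. We use the classical formulas
\begin{equation}\label{gauss}
cQc^T\equiv\sign Q\pmod8,\qquad
\sum_{x\in(\Z/2)^r}i^{\,xQx^T}=2^{r/2}e^{2\pi i\sign(Q)/8}.
\end{equation}
Both follow from stable diagonalization.

Let $B$ represent the class, and put $\lambda(x,y)=xBy^*$ on $\Lambda^r$. Choose $c\in\Lambda^r$ such that $\varepsilon(c)$ is characteristic for $\varepsilon(B)$. Since $B$ is almost even, we can write
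\[\lambda(c,c)=n+a+\bar a,\qquad n\in\Z,\quad a\in I:=\ker\varepsilon .\]
We claim that $a\in I^2+2I$.

Let $\chi\colon G\to\{\pm1\}$ be a homomorphism. The unimodular matrices $\chi(B)$ and $\varepsilon(B)$ agree modulo $2$. Their diagonals agree modulo $4$, because $B$ is almost even. By the second formula in \eqref{gauss}, their signatures agree modulo $8$. Also $\chi(c)$ is characteristic for $\chi(B)$. The first formula gives $n+2\chi(a)\equiv n\pmod8$, so $\chi(a)\equiv0\pmod4$.

The maps $a\mapsto\chi(a)/2\bmod2$ are all the linear functionals on $I/(I^2+2I)\cong H_1(G;\Z/2)$. This proves the claim.

Hence $a=\sum_ku_k\bar v_k$, with all $\varepsilon(u_k)$ and $\varepsilon(v_k)$ even. For each $k$ add a hyperbolic plane with standard basis $e_k,f_k$; this does not change the class in $\W(G)$. Replace $c$ by
\[c+\sum_k(u_ke_k-v_kf_k).\]
Then $\varepsilon(c)$ is still characteristic, and now $\lambda(c,c)=n$.

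Next add summands $(\pm1)$, at least one, with signs summing to $1-n$, and add their basis vectors to $c$. Then $\varepsilon(c)$ is characteristic, $\lambda(c,c)=1$, and one coordinate of $c$ is $1$. Elementary changes of basis make $c$ a basis vector and make the other basis vectors orthogonal to it.

For each of these other basis vectors $x$, we have $\varepsilon\lambda(x,x)\equiv\varepsilon\lambda(x,c)=0\pmod2$. An element $m+b+\bar b$ with $m\in\Z$ and even augmentation equals $d+\bar d$, where $d=m/2+b$. So the matrix is now the block sum of $(1)$ and an even matrix.
\end{proof}

Whitehead torsion defines a homomorphism $t\colon\W(G)\to\Wh(G)$. Forgetting the quadratic refinement defines a homomorphism $j\colon L_4^s(\Lambda)\to\W(G)$. Indeed, hyperbolic forms vanish in $\W(G)$, and a matrix with zero Whitehead torsion is elementary after stabilization. An even matrix $Y+Y^*$ has the quadratic refinement $x\mapsto xYx^*$. So Lemma \ref{even} gives an exact sequence
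\begin{equation}\label{exact}
L_4^s(\Lambda)\xrightarrow{\ j\ }\W(G)\xrightarrow{\ t\ }\Wh(G).
\end{equation}

We use three standard results on closed connected 4-manifolds.
\begin{itemize}
\item[(F1)] The topological normal invariants of such a manifold $U$ are in bijection with $H_4(U;\LL\langle1\rangle)$, where $\LL\langle1\rangle$ is the 1-connective cover of $\LL$. The surgery obstruction is given by assembly \cite[\S18]{Ra}; see \cite{KT} for dimension four.
\item[(F2)] A topological 4-manifold becomes smoothable after connected sum with a suitable closed simply connected topological 4-manifold. One first cancels the Kirby--Siebenmann invariant and then adds copies of $S^2\times S^2$ \cite[\S\S8.6, 10.1]{FQ}.
\item[(F3)] Two smooth 4-manifolds with fundamental group $\pi$ and the same fundamental class in $H_4(\pi)$ become diffeomorphic after connected sums with copies of $\pm\mathbb{CP}^2$ \cite{Kr}; see also \cite{KPT}.
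\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} it suffices to show that $\W(G)=0$. By \eqref{exact} and (H), it suffices to show that $j$ kills the assembly of each $z\in H_4(BG;\LL)$.

The groups $L_q(\Z)$ are $\Z,0,\Z/2,0$ for $q\equiv0,1,2,3\pmod4$. By (H), the only terms of total degree $4$ in the Atiyah--Hirzebruch spectral sequence of $BG$ are $H_0(G;\Z)$ and $H_2(G;\Z/2)$.

Every class in $H_2(G;\Z/2)$ is represented by a closed connected surface $F\to BG$, possibly nonorientable. After adding handles, we may assume that $F$ is aspherical. Its mod $2$ fundamental class survives in its own spectral sequence, because $L_3(\Z)=0$. It follows that $z$ comes from $H_4(F;\LL)$ for some such $F$. Since $\dim F=2$, this group equals $H_4(F;\LL\langle1\rangle)$.

Let $U$ be the sphere bundle of $TF\oplus\mathbb R$. It is an orientable 4-manifold with fundamental group $\pi=\pi_1F$, and $U\to F$ has a section. So $z$ comes from $H_4(U;\LL\langle1\rangle)$. By (F1), the assembly of $z$ is the image under $\pi\to G$ of the surgery obstruction of a topological degree-one normal map $U'\to U$.

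After surgeries on circles, we may assume that this map is an isomorphism on $\pi_1$ and that its kernel on $\pi_2$ is free. Let $B$ be the matrix over $\Z[\pi]$ of the nonsingular intersection form on this kernel. We must show that the image of $B$ in $\W(G)$ is zero.

The intersection form on $\pi_2(U)$ vanishes, because the universal cover of $U$ is $S^2\times\mathbb R^2$. The form on $\pi_2(U')$ is the orthogonal sum of this zero form and $B$. Thus $B$ is the form on $\pi_2(U')$ modulo its radical.

Since $H_4(\pi)=0$, (F2) and (F3) show that $U'$ and $U$ become homeomorphic after connected sums with closed simply connected manifolds. Compare the intersection forms modulo their radicals. We get
\[B\oplus Q=PQ'P^*,\]
where $Q,Q'$ are unimodular symmetric integer matrices and $P$ is invertible over $\Z[\pi]$. (The homeomorphism may induce a nontrivial automorphism of $\pi$, but this fixes integer matrices.)

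Map this equation to $\Lambda$. Since $\Wh(G)=0$, the image of $P$ is elementary after stabilization. Hence $[B]=[Q']-[Q]=0$ in $\W(G)$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{finite}

In this section $S=\emptyset$. Let $G$ be finite and let $\alpha\colon G\to U(n)$ be a representation. For a 4-manifold $W$ over $BG$ one has \cite{APS}
\begin{equation}\label{aps}
\rho_\alpha(\partial W)=n\sign W-\sign_\alpha W .
\end{equation}

Since $\mathbb C[G]$ is semisimple, a marking induces isomorphisms $H_i(M;\alpha)\cong H_i(\Pi;\alpha)$ and $H^i(M;\alpha)\cong H^i(\Pi;\alpha)$ for $i=0,1$. Fix bases of the four groups of $\Pi$ once and for all. With Poincar\'e duality, they give a basis of $H_*(M;\alpha)$ for every marked manifold $M$. We define $\tau_\alpha(M)>0$ to be the absolute value of the Reidemeister torsion for this basis.

\begin{lemma}\label{var}
Null Y-link surgery preserves $\rho_\alpha$ and $\tau_\alpha$. For an admissible link $L$ with matrix $B$,
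\[\rho_\alpha(M_L)-\rho_\alpha(M)=n\sign\varepsilon(B)-\sign\alpha(B),\qquad
\frac{\tau_\alpha(M_L)}{\tau_\alpha(M)}=|\det\alpha(B)|^{\pm1}.\]
The exponent depends only on the convention for torsion.
\end{lemma}

\begin{proof}
The formula for $\rho_\alpha$ is \eqref{aps} applied to $W_L$.

For a null Y-graph $\Gamma$, glue $M\times[0,1]$ to $T^3\times[0,1]$ along the copies of the handlebody $N$ of (Y1) in their top boundaries. This gives a cobordism $W$ from $M\sqcup T^3$ to $M_\Gamma$, and the $G$-cover is trivial over $T^3$. The map $H_1(N)\to H_1(T^3)$ is an isomorphism. By Mayer--Vietoris, $H_2(\partial W)\to H_2(W)$ is onto, with coefficients in any $\Lambda$-module. So all the signatures of $W$ vanish. Also $\rho_\alpha(T^3)=0$, since the cover is trivial. Hence $\rho_\alpha(M_\Gamma)=\rho_\alpha(M)$.

For the torsion, use coefficients $\alpha$ throughout. In both kinds of surgery we have $M=X\cup N$ and $M'=X\cup N'$, where $N,N'$ are unions of null handlebodies. Use integral bases for $H_*(M,X)=H_*(N,\partial N)$ and for $H_*(M',X)$. Then the torsions of these two pairs have absolute value $1$. By multiplicativity \cite[Theorem 3.2]{Mi}, it suffices to compare the long exact homology sequences of $(M,X)$ and $(M',X)$.

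The markings identify $H_*(M)$ with $H_*(M')$, preserving bases. This identification commutes with the maps from $H_*(X)$. In degrees $0,1$ this holds because the markings agree on $X$. In degrees $3,2$ the maps are Poincar\'e dual to $H^i(X,\partial X)\to H^i(M)$ for $i=0,1$. For these $i$, the restriction $H^i(M)\to H^i(X)$ is injective and compatible with the identification, and the composite $H^i(X,\partial X)\to H^i(X)$ does not depend on the filling.

The groups $H_k(N,\partial N)$ vanish unless $k=2,3$. For a Y-graph, identify $H_k(N,\partial N)$ and $H_k(N',\partial N')$ as the same subgroup of $H_{k-1}(\partial N)$. This respects the integral lattices and the connecting maps. It also respects the maps from $H_k(M)\cong H_k(M')$, since these are dual to the restrictions $H^{3-k}(M)\to H^{3-k}(N)\subset H^{3-k}(\partial N)$. So the two based sequences are isomorphic, and $\tau_\alpha$ is unchanged.

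For a link, the same argument applies to $k=3$. For $k=2$, by \eqref{ext}, the two connecting maps are injective and differ by the matrix $\alpha(B)$. So the two sequences differ only by this change of basis in one term. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $G$ finite, define a homomorphism $\Psi$ on $\W(G)$ by
\[\Psi[B]=\bigl(\,\dim\alpha\cdot\sign\varepsilon(B)-\sign\alpha(B),\ \log|\det\alpha(B)|\,\bigr)_\alpha ,\]
where $\alpha$ runs over the irreducible unitary representations. By Theorem \ref{A} and Lemma \ref{var}, the classes with the same $\mu$, $\rho_\alpha$ and $\tau_\alpha$ as $M$ form one orbit of $\ker\Psi$. We use two classical computations.
\begin{itemize}
\item The common kernel of the maps $|\det\alpha|$ on $\Wh(G)$ is finite, and it is zero when $G$ is cyclic \cite{Mi,Ol}.
\item The kernel of the multisignature $(\sign\alpha)_\alpha$ on $L_4^s(\Lambda)$ is finite, and it is zero when $G$ is cyclic \cite{Wa,HT}. The cyclic case is also stated in \cite[Theorem 2.1]{MW}.
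\end{itemize}
The group $t(\ker\Psi)$ lies in the first of these kernels. By \eqref{exact}, an element of $\ker\Psi\cap\ker t$ has the form $j(x)$. Subtract from $x$ the image of $\varepsilon(x)\in L_4(\Z)$. This does not change $j(x)$, and it makes the multisignature zero. So $\ker\Psi\cap\ker t$ lies in the image of the second kernel. Hence $\ker\Psi$ is finite, and it is zero when $G$ is cyclic. This proves (1) and (2).

For (3) we use the method of Chang and Weinberger \cite{CW}. The Cheeger--Gromov invariant $\rho^{(2)}$ of the $G$-cover satisfies, with a suitable sign convention,
\[\rho^{(2)}(\partial W)=\sign W-\sign^{(2)}W\]
for 4-manifolds $W$ over $BG$. The first two paragraphs of the proof of Lemma \ref{var} apply with coefficients in the von Neumann algebra of $G$. They show that $\rho^{(2)}$ is well defined on $\Y$, and that the action of $[B]$ changes it by $\sign\varepsilon(B)-\sign^{(2)}B$.

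Let $C\subset G$ be a nontrivial finite cyclic subgroup. For a matrix $B$ over $\Z[C]$, the number $\sign^{(2)}B$ is the average of $\sign\chi(B)$ over the characters $\chi$ of $C$. The multisignatures of elements of $L_4^s(\Z[C])$ have finite index among the integer-valued functions of $\chi$ that are invariant under conjugation \cite{Wa,HT}. So for some $B$ this average differs from $\sign\varepsilon(B)$. The classes $(k[B])\cdot[M]$, for $k\in\Z$, are then distinct and have the same $\mu$.
\end{proof}

\section{Special cases}\label{cases}

\paragraph{Moussard's theorem.}
Let $G=1$ and $S=\emptyset$, so that $\Pi=A$ is a finitely generated abelian group. We check that $\mu$ is equivalent to the linking pairing. For $z\in H_3(A)$ and $u,v\in H^1(A;\Q/\Z)$, put
\[b_z(u,v)=\langle u\smile\beta v,z\rangle\in\Q/\Z,\]
where $\beta$ is the integral Bockstein. This vanishes for $z\in\T$, because $\beta=0$ on $T^3$.

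For $z=f_*[M]$ we have $b_z(u,v)=\pm u(x_v)$, with a universal sign. Here $x_v$ is the unique torsion class whose linking pairing with each torsion class $y$ is $v(y)$. So $b_z$ and the linking pairing determine each other. It remains to show that $b_z=0$ implies $z\in\T$.

Write $A=\bigoplus A_i$ with each $A_i$ cyclic. The K\"unneth theorem gives
\[H_3(A)=\bigoplus_iH_3(A_i)\ \oplus\ \bigoplus_{i<j}\Tor(A_i,A_j)\ \oplus\ \bigoplus_{i<j<k}A_i\otimes A_j\otimes A_k ,\]
and the last sum lies in $\T$. For $A_i=\Z/n_i$, let $u_i$ be the character that takes its generator to $1/n_i$ and kills the other summands. The value $b_z(u_i,u_i)$ detects the component of $z$ in $H_3(A_i)$, as one sees on a lens space.

The group $\Tor(\Z/n_i,\Z/n_j)$ has order $d=\gcd(n_i,n_j)$. In terms of the standard cells $e_k,e_k'$ of $BA_i,BA_j$, it is generated by
\[(n_j/d)\,e_2\times e_1'+(n_i/d)\,e_1\times e_2'.\]
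The class $u_i\smile\beta u_j$ takes the value $\pm1/d$ on this cycle, so it detects this component. Thus $b_z=0$ implies $z\in\T$, and Theorem \ref{B} contains \cite[Theorem 2.2]{Mo1}.

\begin{proof}[Proof of Corollary \ref{D}]
(1) Here $\Pi=A\rtimes\Z$, so every module isomorphism extends to an isomorphism of the groups $\Pi$ over $\Z$. Since $A$ is torsion-free, $H_*(A)=\bigwedge^*_\Z A$, and $\T$ is the image of $H_3(A)$. The Wang sequence
\[H_3(A)\to H_3(\Pi)\to H_2(A)\]
embeds $H_3(\Pi)/\T$ in $\bigwedge^2_\Z A$. It sends $\mu(M)$ to the class of a lifted dual surface, which is $\sigma_M$. Apply Theorem \ref{B}.

(2) This is Theorem \ref{B} for $G=\Z^n$, with $S$ a union of $n$ tori.

(3) Take $\Pi=G=\pi_1N$ and $A=0$; this group satisfies (H). The map $M\to N\to B\Pi$ is a marking, and $\mu(M)=\mu(N)$ because the degree is one. Theorem \ref{B} gives $N\sim M$, and null leaves in $N$ are null-homotopic. The obstruction of \cite{GL} lies in $\W(G)=0$.
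\end{proof}

\begin{thebibliography}{KPT}\small
\bibitem[APS]{APS} M. Atiyah, V. Patodi, I. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975).
\bibitem[AL]{AL} E. Auclair, C. Lescop, \emph{Clover calculus for homology 3-spheres via basic algebraic topology}, Algebr. Geom. Topol. 5 (2005).
\bibitem[BFL]{BFL} A. Bartels, F. T. Farrell, W. L\"uck, \emph{The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem[CW]{CW} S. Chang, S. Weinberger, \emph{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. 7 (2003).
\bibitem[CGO]{CGO} T. Cochran, A. Gerges, K. Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001).
\bibitem[CH]{CH} E. Contreras, K. Habiro, \emph{Borromean surgery equivalence of spin 3-manifolds with boundary}, arXiv:1302.5303.
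\bibitem[DM]{DM} F. Deloup, G. Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005).
\bibitem[FQ]{FQ} M. Freedman, F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.
\bibitem[GL]{GL} S. Garoufalidis, J. Levine, \emph{Homology surgery and invariants of 3-manifolds}, Geom. Topol. 5 (2001).
\bibitem[GR]{GR} S. Garoufalidis, L. Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and S-equivalence}, Topology 43 (2004).
\bibitem[HT]{HT} I. Hambleton, L. Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, in Surveys on surgery theory, vol. 1, Princeton Univ. Press, 2000.
\bibitem[KPT]{KPT} D. Kasprowski, M. Powell, P. Teichner, \emph{Four-manifolds up to connected sum with complex projective planes}, Amer. J. Math. 144 (2022).
\bibitem[KT]{KT} R. Kirby, L. Taylor, \emph{A survey of 4-manifolds through the eyes of surgery}, in Surveys on surgery theory, vol. 2, Princeton Univ. Press, 2001.
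\bibitem[Kr]{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).
\bibitem[L\"u]{Lu} W. L\"uck, \emph{Survey on the Farrell--Jones conjecture}, arXiv:2507.11337.
\bibitem[MW]{MW} T. Macko, C. Wegner, \emph{On the classification of fake lens spaces}, arXiv:0810.1196.
\bibitem[Mas]{Mas} G. Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov--Habiro theory of three-manifolds}, Algebr. Geom. Topol. 3 (2003).
\bibitem[Mat]{Mat} S. Matveev, \emph{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987).
\bibitem[Mi]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).
\bibitem[MH]{MH} J. Milnor, D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.
\bibitem[Mo1]{Mo1} D. Moussard, \emph{Realizing isomorphisms between first homology groups of closed 3-manifolds by borromean surgeries}, arXiv:1412.4627.
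\bibitem[Mo2]{Mo2} D. Moussard, \emph{Rational Blanchfield forms, S-equivalence, and null LP-surgeries}, arXiv:1207.1954.
\bibitem[MN]{MN} H. Murakami, Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989).
\bibitem[NS]{NS} S. Naik, T. Stanford, \emph{A move on diagrams that generates S-equivalence of knots}, J. Knot Theory Ramifications 12 (2003).
\bibitem[Ol]{Ol} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge Univ. Press, 1988.
\bibitem[Ra]{Ra} A. Ranicki, \emph{Algebraic L-theory and topological manifolds}, Cambridge Univ. Press, 1992.
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Classification of hermitian forms VI: group rings}, Ann. of Math. 103 (1976).
\end{thebibliography}

\end{document}
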